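# When are all wide subcategories semistable?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yurikusa proved that every left finite wide subcategory over a finite dimensional algebra is semistable. We determine exactly when the finiteness hypothesis can be removed. Over an arbitrary field, all wide subcategories are semistable if and only if the algebra is $E$-finite, that is, its $g$-fan contains every lattice point. The main step is a numerical criterion for a finitely generated torsion class to be functorially finite. As consequences, we prove the conjecture of Chindris, Kinser and Weyman on multiplicity-free algebras, and we show that Demonet's lattice point conjecture, Enomoto's semibrick conjecture and the second brick-Brauer–Thrall conjecture are equivalent for each algebra.

## 1. Introduction

Let $\Lambda$ be a finite dimensional algebra over a field $k$, with $n$ simple modules. All modules are finite dimensional. A wide subcategory of $\operatorname{mod}\Lambda$ is *semistable* if it is the category $\mathcal W_\theta$ of $\theta$-semistable modules for some $\theta\in K_0(\operatorname{proj}\Lambda)_{\mathbb R}$. It is *left finite* if the smallest torsion class containing it is functorially finite.

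A *lattice point* is an element of $K_0(\operatorname{proj}\Lambda)$. It is *rigid* if it is the class of a two-term presilting complex. The algebra is *$E$-finite* if every lattice point is rigid.

### Previous results

Yurikusa [Y] proved that left finite wide subcategories are semistable; see also Brüstle–Smith–Treffinger [BST]. If $\Lambda$ is $\tau$-tilting finite, every torsion class is functorially finite [DIJ], so every wide subcategory is semistable.

Every $\tau$-tilting finite algebra is $E$-finite. Four conjectures predict that a $\tau$-tilting infinite algebra has, respectively:

* **(D)** a non-rigid lattice point (Demonet [De, Question 3.49]);
* **(En)** an infinite semibrick, that is, infinitely many pairwise Hom-orthogonal bricks (Enomoto [E, Conjecture 5.12]);
* **(BT)** infinitely many bricks of one dimension (Mousavand's second brick-Brauer–Thrall conjecture; see [MP1]);
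* **(sBT)** infinitely many modules of one dimension vector that are stable for one lattice point (Pfeifer [P, Conjecture 5.2]).

The last two require $k$ to be infinite. For algebraically closed $k$, Asai [As2] recently proved (D)$\Rightarrow$(En). Mousavand and Paquette [MP2] then proved (D)$\Rightarrow$(sBT), and deduced that $E$-finiteness is equivalent to the multiplicity-free property of [CKW].

These results produce bricks from a non-rigid lattice point. The opposite direction requires control of bricks that are not known to be stable for any weight. In particular, the implication (BT)$\Rightarrow$(sBT) is the content of a conjecture of Chindris, Kinser and Weyman [CKW]; see [MP1, Conjecture 6.1]. We prove this opposite direction.

### New results

Write $\mathsf T(M)$ for the smallest torsion class containing $M$. Write ${}^\perp M$ for the torsion class of modules with no nonzero map to $M$, and $\operatorname{Filt}$ for extension closure.

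**Theorem A.** *Over any field $k$, the following are equivalent.*

1. *Every wide subcategory of $\operatorname{mod}\Lambda$ is semistable.*
2. *$\Lambda$ is $E$-finite.*
3. *$\mathsf T(M)$ and ${}^\perp M$ are functorially finite for every module $M$.*
4. *Every wide subcategory is left finite.*
5. *Every wide subcategory is functorially finite.*
6. *Every semibrick has at most $n$ elements.*
7. *Every semibrick is finite.*
8. *$\mathsf T(B)$ is functorially finite for every brick $B$.*
9. *$\operatorname{Filt}B$ is semistable for every brick $B$.*
10. *$\operatorname{Hom}(M,N)\ne0$ whenever $M,N$ are nonzero modules with the same dimension vector.*

*If $k$ is infinite, these are also equivalent to:*

11. *There are only finitely many bricks of each dimension, up to isomorphism.*

Thus the bijections of [Y] extend to all wide subcategories precisely for the $E$-finite algebras.

The main new content is that (2) implies all the other conditions. Over an algebraically closed field, the implications towards (2) follow readily from [MP2], and we extend them to arbitrary fields. The implications from (2) come from the following criterion, which applies to every algebra.

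**Theorem B.** *Let $\Lambda$ be any finite dimensional algebra.*

(a) *Let $N$ be a module. Suppose that every lattice point that is nonpositive on all submodules of $N$ is rigid. Then ${}^\perp N$ is functorially finite.*

(b) *Let $M$ be a module. Suppose that every lattice point that is nonnegative on all quotients of $M$ is rigid. Then $\mathsf T(M)$ is functorially finite, and every wide subcategory containing $M$ is left finite and semistable.*

For the Kronecker algebra, (b) applies to every nonzero preprojective $M$. For a regular module $M$ of dimension vector $(1,1)$, the hypothesis fails on just one ray, and the conclusions fail too.

**Corollary C.**

(a) *For each algebra, (D) and (En) are equivalent. If $k$ is infinite, they are also equivalent to (BT) and to (sBT).*

(b) *The Chindris–Kinser–Weyman conjecture holds: an algebra over an algebraically closed field is multiplicity-free if and only if it has finitely many bricks of each dimension.*

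(c) *Suppose that $\Lambda$ has $n+1$ pairwise Hom-orthogonal bricks, or one brick that is not stable for any weight. Then $\Lambda$ has infinitely many stable modules for a single lattice point. If $k$ is infinite, they can be chosen with the same dimension vector.*

We do not prove Demonet's conjecture itself. By Theorem A, it is equivalent to the assertion that only $\tau$-tilting finite algebras have all their wide subcategories semistable. Section 8 gives a short proof of this assertion for $n=2$.

Theorem B is proved by induction on $n$. We pass to a facet of the cone of weights that are nonpositive on all submodules of $N$. The problem along this facet becomes a problem of the same kind over an endomorphism algebra with $n-1$ simple modules. For a suitably chosen facet, its solution also solves the original problem.

## 2. Preliminaries

Morphisms between complexes are taken in $\mathsf D^b(\operatorname{mod}\Lambda)$. We write $D$ for the $k$-dual and $\nu$ for the Nakayama functor.

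A *two-term complex* is an object isomorphic to a complex of finitely generated projectives in degrees $-1,0$. All presilting and silting complexes below are two-term. Thus $U$ is presilting when $\operatorname{Hom}(U,U[1])=0$. We allow $U$ to be zero or non-basic, and $|U|$ is its number of non-isomorphic indecomposable summands.

Weights $\theta\in K_0(\operatorname{proj}\Lambda)_{\mathbb R}$ are evaluated on modules by $[P](M)=\dim_k\operatorname{Hom}(P,M)$. For two-term complexes $Z,Z'$ and a module $M$, we have the standard formulas

$$
\begin{aligned}
\operatorname{Hom}(Z,M)&=\operatorname{Hom}(H^0Z,M),\\
\operatorname{Hom}(Z,M[1])&\cong D\operatorname{Hom}(M,H^{-1}\nu Z),\\
\operatorname{Hom}(Z,Z'[1])&\cong D\operatorname{Hom}(H^0Z',H^{-1}\nu Z),\\
[Z](M)&=\dim\operatorname{Hom}(Z,M)-\dim\operatorname{Hom}(Z,M[1]).
\end{aligned}\tag{2.1}
$$

Each weight $\theta$ gives torsion pairs $(\mathcal T_\theta,\overline{\mathcal F}_\theta)$ and $(\overline{\mathcal T}_\theta,\mathcal F_\theta)$ [BKT]:

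* $M\in\mathcal T_\theta$ (resp. $\overline{\mathcal T}_\theta$) if $\theta$ is positive (resp. nonnegative) on all nonzero quotients of $M$;
* $M\in\mathcal F_\theta$ (resp. $\overline{\mathcal F}_\theta$) if $\theta$ is negative (resp. nonpositive) on all nonzero submodules of $M$.

We have
$$\mathcal W_\theta=\overline{\mathcal T}_\theta\cap\overline{\mathcal F}_\theta=\{M\in\overline{\mathcal F}_\theta:\theta(M)=0\},$$
and its simple objects are the $\theta$-stable modules. The submodules of a fixed $M$ have finitely many classes in $K_0(\operatorname{mod}\Lambda)$. Hence $M\in\mathcal T_\theta$ and $M\in\mathcal F_\theta$ are open conditions on $\theta$.

A presilting complex $U$ gives torsion pairs
$$(\mathcal T_U,\overline{\mathcal F}_U)=(\operatorname{Fac}H^0U,\,(H^0U)^\perp),\qquad
(\overline{\mathcal T}_U,\mathcal F_U)=({}^\perp H^{-1}\nu U,\,\operatorname{Sub}H^{-1}\nu U).$$
Put $\mathcal W_U=\overline{\mathcal T}_U\cap\overline{\mathcal F}_U$. By (2.1), it consists of the modules $M$ with $\operatorname{Hom}(U,M[i])=0$ for all $i$.

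We use the following known results.

**(K1)** [AIR, Sections 2, 3 and 5]. The map $T\mapsto\mathcal T_T$ is a bijection from basic silting complexes to functorially finite torsion classes. The classes of the indecomposable summands of a basic silting complex form a basis of $K_0(\operatorname{proj}\Lambda)$.

For presilting $U$, the classes $\mathcal T_U\subseteq\overline{\mathcal T}_U$ are functorially finite. A silting complex $T$ satisfies $U\in\operatorname{add}T$ if and only if $\mathcal T_U\subseteq\mathcal T_T\subseteq\overline{\mathcal T}_U$. If $|U|=n-1$, there are exactly two such basic $T$, called mutations of each other.

In particular, a lattice point is rigid if some positive integer multiple of it is rigid.

**(K2)** [Y, Proposition 3.3, Theorems 1.1–1.4, Lemma 3.5]. Let $U$ be presilting and let $\theta$ be a combination, with positive coefficients, of the classes of all its indecomposable summands. Then the four classes attached to $\theta$ equal the corresponding classes attached to $U$, and $\mathcal W_\theta=\mathcal W_U$. Every left finite wide subcategory has the form $\mathcal W_U$. It is also functorially finite [MS, Section 3].

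**(K3)** [J], [DIRRT, Theorem 4.12]. The wide subcategory $\mathcal W_U$ has exactly $n-|U|$ simple objects.

**(K4)** [DIJ, Theorem 3.1]. Let $T$ be basic silting and $\mathcal G$ any torsion class. If $\mathcal T_T\subsetneq\mathcal G$, some mutation $T'$ of $T$ satisfies $\mathcal T_T\subsetneq\mathcal T_{T'}\subseteq\mathcal G$. The same holds with all inclusions reversed.

**(K5)** A torsion class is functorially finite if and only if its torsion-free class is [S]. The map $\mathcal S\mapsto\operatorname{Filt}\mathcal S$ is a bijection from semibricks to wide subcategories, with inverse given by taking simple objects [R].

We also need two facts about two-term complexes over an arbitrary field.

**Lemma 2.1.** *Let $\theta$ be a lattice point and $N$ a module. Then $N\in\overline{\mathcal F}_\theta$ if and only if there are $m\ge1$ and a two-term complex $Z$ with $[Z]=m\theta$ and $\operatorname{Hom}(Z,N)=0$.*

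*Proof.* The "if" part follows from (2.1). For algebraically closed $k$, the converse is the theorem of Fei and Asai–Iyama [F, Theorem 3.6], [AsI, Theorem 4.3], in its torsion-free form. We reduce to that case. Subscripts denote extension of scalars.

Let $\bar\theta$ be the extension of $\theta$ to $\Lambda_{\bar k}$. Every submodule of $N_{\bar k}$ has the form $L\otimes_K\bar k$, where $K/k$ is finite and $L$ is a $\Lambda_K$-submodule of $N_K$. As a $\Lambda$-module, $L$ embeds in $N^{[K:k]}$. Hence
$$[K:k]\,\bar\theta(L\otimes_K\bar k)=\theta(L)\le0.$$
So there is a two-term complex $\bar Z$ over $\Lambda_{\bar k}$, of class $m\bar\theta$, with $\operatorname{Hom}(\bar Z,N_{\bar k})=0$.

After adding a contractible summand, the terms of $\bar Z$ are extended from projective $\Lambda$-modules $Q^{-1},Q^0$ with $[Q^0]-[Q^{-1}]=m\theta$. Its differential is defined over a finite extension $K/k$, giving a complex $Z$ over $\Lambda_K$. Viewed over $\Lambda$, this is a two-term complex of class $m[K:k]\theta$. Since $\operatorname{Hom}_k(K,N)\cong N_K$, adjunction gives
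$$\operatorname{Hom}_\Lambda(H^0Z,N)\cong\operatorname{Hom}_{\Lambda_K}(H^0Z,N_K)=0.\qquad\square$$

The next lemma is the usual open orbit argument; compare [DF].

**Lemma 2.2.** *Let $V$ be presilting and $Z$ a two-term complex with $[V]=[Z]$. Then $\dim\operatorname{Hom}(V,Y)\le\dim\operatorname{Hom}(Z,Y)$ for all $Y\in\mathsf D^b(\operatorname{mod}\Lambda)$. If $Y$ is perfect, then also $\dim\operatorname{Hom}(Y,V)\le\dim\operatorname{Hom}(Y,Z)$.*

*Proof.* Extending scalars preserves these dimensions and the presilting property, so assume $k=\bar k$. After adding contractible summands, $V$ and $Z$ have the same terms. Their differentials are then points $v,z$ of $H=\operatorname{Hom}(P^{-1},P^0)$.

The tangent map of the orbit map $\operatorname{Aut}P^{-1}\times\operatorname{Aut}P^0\to H$ of $v$ has cokernel $\operatorname{Hom}(V,V[1])=0$. So the orbit of $v$ is dense. The dimensions in question are upper semicontinuous on $H$ and constant on orbits, hence minimal at $v$. $\square$

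## 3. Boundary bricks

For a module $N$, put
$$\Sigma(N)=\{\theta\in K_0(\operatorname{proj}\Lambda)_{\mathbb R}:N\in\overline{\mathcal F}_\theta\}.$$
The hypothesis of Theorem B(a) is:

**(R)** Every lattice point of $\Sigma(N)$ is rigid.

By (K2), a presilting complex $U$ has $[U]\in\Sigma(N)$ if and only if $\operatorname{Hom}(U,N)=0$.

Call a brick $X$ a *boundary brick* of $N$ if $X$ embeds in $N$ and there is a presilting complex $U$ with
$$|U|=n-1,\qquad \operatorname{Hom}(U,N)=0,\qquad \mathcal W_U=\operatorname{Filt}X.\tag{3.1}$$

**Lemma 3.1.** *Suppose that $N\ne0$ satisfies (R). Then $N$ has a boundary brick, and every point of the boundary $\partial\Sigma(N)$ vanishes on some boundary brick.*

The proof perturbs a presilting class, as in Asai's study of neighbourhoods of presilting cones [As1].

*Proof.* The cone $\Sigma(N)$ is defined by finitely many rational inequalities $\theta(L)\le0$, where $0\ne L\subseteq N$. The point $-[\Lambda]$ satisfies them strictly, and $[\Lambda]$ violates them. So $\Sigma(N)$ has dimension $n$, and its boundary is the nonempty union of its facets. Fix a facet
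$$\Phi=\{\theta\in\Sigma(N):\theta(L)=0\},\qquad 0\ne L\subseteq N.$$
It suffices to find a boundary brick on which all of $\Phi$ vanishes.

The relative interior $\Phi^\circ$ contains lattice points, and they are rigid. Choose a presilting $U$ with $[U]\in\Phi^\circ$ and with $|U|$ as large as possible.

Let $\eta$ be a lattice point in the hyperplane spanned by $\Phi$. By (K2) and openness, for large $m$ the point $\xi=m[U]+\eta$ satisfies
$$\xi\in\Phi^\circ,\qquad H^0U\in\mathcal T_\xi,\qquad H^{-1}\nu U\in\mathcal F_\xi.$$
By (R), $\xi=[V]$ with $V$ presilting. By (K2), also $H^0V\in\mathcal T_\xi$ and $H^{-1}\nu V\in\mathcal F_\xi$. Since $\operatorname{Hom}(\mathcal T_\xi,\mathcal F_\xi)=0$, formula (2.1) shows that $U\oplus V$ is presilting. Its class lies in $\Phi^\circ$, so maximality gives $V\in\operatorname{add}U$.

Thus every such $\eta$ lies in the span of the classes of the summands of $U$, and $|U|\ge n-1$. On the other hand, $0\ne L\in\mathcal W_{[U]}=\mathcal W_U$. By (K3), $|U|=n-1$ and $\mathcal W_U=\operatorname{Filt}X$ for a brick $X$. As $X$ embeds in $L$, it is a boundary brick.

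The linear function $\theta\mapsto\theta(X)$ is nonpositive on $\Phi$ and vanishes at the relative interior point $[U]$. It therefore vanishes on $\Phi$. $\square$

## 4. Reduction along a facet

In this section $n\ge2$, $X$ is a boundary brick of $N$, and $U$ is a basic presilting complex satisfying (3.1). Put
$$\Gamma=\operatorname{End}(U),\qquad F=\operatorname{Hom}(U,-),\qquad N'=F(D\Lambda\oplus N[1]).$$
Then $\Gamma$ has $n-1$ simple modules, $N'$ is a $\Gamma$-module, and $F$ restricts to an equivalence $\operatorname{add}U\to\operatorname{proj}\Gamma$.

For a morphism $u:A\to B$ in $\operatorname{add}U$, let $\bar u$ be the two-term complex $FA\to FB$ over $\Gamma$. Every two-term complex over $\Gamma$ arises in this way. Define $Z_u$ by a triangle
$$Z_u\longrightarrow A\xrightarrow{\ u\ }B\longrightarrow Z_u[1].\tag{4.1}$$
The homomorphism
$$\iota:K_0(\operatorname{proj}\Gamma)\to K_0(\operatorname{proj}\Lambda),\qquad [FA]\mapsto-[A],$$
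is injective by (K1), and $\iota[\bar u]=[Z_u]$.

Part (a) of the next lemma is familiar from relative two-term silting theory [IJY]. Part (b) explains the choice of $N'$.

**Lemma 4.1.** *Let $u,v$ be morphisms in $\operatorname{add}U$.*

(a) *$\operatorname{Hom}(Z_u,Z_v[1])\cong\operatorname{Hom}(\bar u,\bar v[1])$.*

(b) *$\operatorname{Hom}(\bar u,N')=0$ if and only if $Z_u$ is two-term and $\operatorname{Hom}(Z_u,N)=0$.*

(c) *A two-term complex $V$ over $\Lambda$ is isomorphic to some $Z_u$ if and only if $\operatorname{Hom}(V,U[1])=0$ and $\operatorname{Hom}(V,X[i])=0$ for all $i$.*

*Proof.* (a) Write $u:A\to B$ and $v:A'\to B'$. For $C\in\operatorname{add}U$, the triangle of $v$ gives
$$\operatorname{Hom}(C,Z_v[1])=\operatorname{Hom}(C,B')/v\operatorname{Hom}(C,A'),\qquad \operatorname{Hom}(C,Z_v[2])=0.$$
Applying $\operatorname{Hom}(-,Z_v[1])$ to (4.1) therefore gives
$$\operatorname{Hom}(Z_u,Z_v[1])\cong\frac{\operatorname{Hom}(A,B')}{v\operatorname{Hom}(A,A')+\operatorname{Hom}(B,B')u}.$$
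Under $F$, the right side is $\operatorname{Hom}(\bar u,\bar v[1])$.

(b) For any complex $Y$,
$$\operatorname{Hom}(\bar u,FY)=\ker\big(\operatorname{Hom}(B,Y)\to\operatorname{Hom}(A,Y)\big).$$
If $\operatorname{Hom}(U[1],Y)=0$, this kernel is $\operatorname{Hom}(Z_u[1],Y)$. This applies to $Y=D\Lambda$ because $H^1U=0$, and to $Y=N[1]$ by (3.1). Hence
$$\operatorname{Hom}(\bar u,N')\cong DH^1(Z_u)\oplus\operatorname{Hom}(Z_u,N).$$
Now $Z_u$ is represented by a complex of projectives in degrees $-1,0,1$. It is two-term exactly when $H^1(Z_u)=0$, since in that case the last differential splits.

(c) The conditions are necessary by (4.1), since $U$ is presilting and $X\in\mathcal W_U$.

Conversely, assume they hold. Let $T=U\oplus R$ be the basic silting complex with $\mathcal T_T=\mathcal T_U$. As $H^0T\in\operatorname{Fac}H^0U$, formula (2.1) gives $\operatorname{Hom}(V,T[1])=0$. Complete a left $\operatorname{add}T$-approximation of $V$ to a triangle
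$$V\longrightarrow A\xrightarrow{\ u\ }B\longrightarrow V[1].$$
The approximation property and the vanishing of $\operatorname{Hom}(V,T[i])$ for $i>0$ give $\operatorname{Hom}(B,T[i])=0$ for $i>0$. Since $T$ and $V$ are two-term, $\operatorname{Hom}(T,V[i])=0$ for $i\ge2$. Hence also $\operatorname{Hom}(T,B[i])=0$ for $i>0$.

These two conditions force $B\in\operatorname{add}T$. Indeed, by the second condition and [AiI, Proposition 2.23], there is a triangle $T_0\to B\to B'\to T_0[1]$ with $T_0\in\operatorname{add}T$ and with $B'$ an iterated extension of objects of $\operatorname{add}T[i]$, $i>0$. By the first condition, $B\to B'$ is zero.

After removing an isomorphism summand from $u$, we may assume that $u$ is a radical morphism in $\operatorname{add}T$. It remains to show that $R$ is a summand of neither $A$ nor $B$.

Since $T$ generates the perfect derived category, $M=\operatorname{Hom}(T,X[j])$ is nonzero for some $j$. It is a module over $E=\operatorname{End}(T)$. Since $\operatorname{Hom}(U,X[j])=0$, all its composition factors are isomorphic to the simple module $S$ corresponding to $R$. Let $p:P_A\to P_B$ be the radical map of projective $E$-modules induced by $u$. Since $\operatorname{Hom}(V,X[i])=0$ for all $i$, the map
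$$p^*:\operatorname{Hom}_E(P_B,M)\to\operatorname{Hom}_E(P_A,M)$$
is bijective.

If $R$ were a summand of $B$, a nonzero composite $P_B\to S\hookrightarrow M$ would lie in the kernel of $p^*$. If $R$ were a summand of $A$, some map $P_A\to M$ would have image not contained in $\operatorname{rad}M$, and so would not lie in the image of $p^*$. Thus $A,B\in\operatorname{add}U$. $\square$

**Proposition 4.2.** *Assume that Theorem B(a) holds for algebras with $n-1$ simple modules, and that $N$ satisfies (R). Then there is a presilting complex $V$ with*
$$|V|=n-1,\qquad\operatorname{Hom}(V,N)=0,\qquad\mathcal W_V=\operatorname{Filt}X$$
*and with the following property.*

**(Max)** *If $V'$ is presilting, $\operatorname{Hom}(V',N)=0$, $X\in\mathcal W_{V'}$ and $\mathcal T_V\subseteq\mathcal T_{V'}$, then $\mathcal T_V=\mathcal T_{V'}$.*

*Proof.* **Step 1: $N'$ satisfies (R) over $\Gamma$.** Let $\theta'$ be a lattice point of $\Sigma(N')$. By Lemma 2.1, there is $u$ with $[\bar u]=m\theta'$ and $\operatorname{Hom}(\bar u,N')=0$. By Lemma 4.1(b), $Z_u$ is two-term and $\operatorname{Hom}(Z_u,N)=0$. Hence $[Z_u]\in\Sigma(N)$, and $[Z_u]=[Z]$ for a presilting complex $Z$.

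By Lemma 2.2, $Z$ inherits from $Z_u$ the vanishing conditions of Lemma 4.1(c). So $Z\cong Z_v$ for some $v$. By Lemma 4.1(a), $\bar v$ is presilting. Since $\iota$ is injective, $[\bar v]=m\theta'$. Thus $\theta'$ is rigid.

**Step 2: construction of $V$.** By Step 1 and the assumption, ${}^\perp N'$ is functorially finite in $\operatorname{mod}\Gamma$. Choose $w=w_1\oplus\dots\oplus w_{n-1}$ such that $\bar w$ is basic silting, with indecomposable summands $\bar w_i$, and $\mathcal T_{\bar w}={}^\perp N'$. Put $V=Z_w$.

By Lemma 4.1, $V$ is two-term and presilting, and
$$\operatorname{Hom}(V,N)=0,\qquad X\in\mathcal W_V,\qquad\operatorname{Hom}(V,U[1])=0.$$
The classes $[Z_{w_i}]=\iota[\bar w_i]$ are linearly independent, so $|V|\ge n-1$. Since $\mathcal W_V\ne0$, (K3) shows that $|V|=n-1$ and that $\mathcal W_V$ has a single simple object. This object is both a submodule and a quotient of the brick $X$, so it is $X$. Thus $\mathcal W_V=\operatorname{Filt}X$.

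**Step 3: maximality.** For any two-term complex $Z$,
$$\operatorname{Hom}(V,Z[1])=0\ \text{ and }\ \operatorname{Hom}(Z,X)=0\quad\Longrightarrow\quad H^0Z\in\mathcal T_V.\tag{4.2}$$
Indeed, the first condition says that $H^0Z\in\overline{\mathcal T}_V$. The torsion-free quotient of $H^0Z$ for $(\mathcal T_V,\overline{\mathcal F}_V)$ then lies in $\mathcal W_V=\operatorname{Filt}X$. It vanishes by the second condition.

Taking $Z=U$ gives $\mathcal T_U\subseteq\mathcal T_V$. Now let $V'$ be as in (Max). Then $H^0U\in\mathcal T_{V'}\subseteq\overline{\mathcal T}_{V'}$, so $\operatorname{Hom}(V',U[1])=0$. By Lemma 4.1(c), $V'\cong Z_v$ for some $v$.

By Lemma 4.1(b), $H^0\bar v\in{}^\perp N'=\mathcal T_{\bar w}$, so $\operatorname{Hom}(\bar w,\bar v[1])=0$. Lemma 4.1(a) gives $\operatorname{Hom}(V,V'[1])=0$. Then (4.2) gives $\mathcal T_{V'}\subseteq\mathcal T_V$. $\square$

## 5. Proof of Theorem B

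### Part (a)

We use induction on $n$. If $n\le1$, the only torsion classes are $0$ and $\operatorname{mod}\Lambda$. The case $N=0$ is also trivial. So assume that $n\ge2$ and that $N\neq0$ satisfies (R).

By Lemma 3.1, $N$ has boundary bricks. Their dimensions are at most $\dim N$, so we can choose a boundary brick $X$ **of largest dimension**. Let $V$ be given by Proposition 4.2; we may take it basic. We have $\mathcal T_V\subseteq{}^\perp N$, and it suffices to prove equality. Suppose that the inclusion is strict.

**Step 1: a wide subcategory with two simple objects.** Let $T=V\oplus R$ be the basic silting complex with $\mathcal T_T=\mathcal T_V$. By (K4), some mutation $T'$ of $T$ satisfies
$$\mathcal T_V\subsetneq\mathcal T_{T'}\subseteq{}^\perp N.$$
The mutation at $R$ has torsion class $\overline{\mathcal T}_V$. This contains $X$, and $X\notin{}^\perp N$. So $T'$ is the mutation at an indecomposable summand $Q$ of $V$. Write $V=V_0\oplus Q$.

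We claim that $\mathcal T_{V_0}=\mathcal T_V$. Otherwise (K4) gives a mutation $T''$ of $T$ with $\mathcal T_{V_0}\subseteq\mathcal T_{T''}\subsetneq\mathcal T_V$. By (K1), $V_0$ is a summand of $T''$, so $T''$ is the mutation at $Q$ or at $R$. But both of these enlarge $\mathcal T_V$. This proves the claim, and hence also $\overline{\mathcal F}_{V_0}=\overline{\mathcal F}_V$.

Put $\mathcal W=\mathcal W_{V_0}$. By (K3), it has two simple objects. Since $\overline{\mathcal T}_V\subseteq\overline{\mathcal T}_{V_0}$, we have
$$\overline{\mathcal T}_V\cap\mathcal W=\overline{\mathcal T}_V\cap\overline{\mathcal F}_V=\operatorname{Filt}X.$$
So $X\in\mathcal W$, and every quotient of $X$ in $\mathcal W$ lies in $\operatorname{Filt}X$. Therefore $X$ is simple in $\mathcal W$.

Take a module in $\mathcal T_{T'}$ that is not in $\mathcal T_{V_0}$. Its torsion-free quotient for $(\mathcal T_{V_0},\overline{\mathcal F}_{V_0})$ is nonzero. It lies in $\mathcal T_{T'}\cap\mathcal W$, since $\mathcal T_{T'}\subseteq\overline{\mathcal T}_{V_0}$. Let $Y$ be a simple quotient of it in $\mathcal W$. Then $Y\in\mathcal T_{T'}$, so
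$$\operatorname{Hom}(Y,N)=0.$$
In particular $Y\not\cong X$, and $X,Y$ are the two simple objects of $\mathcal W$. We have $[V](X)=0$, whereas $[V](Y)<0$ because $Y\in\overline{\mathcal F}_V$ and $Y\notin\mathcal W_V$. So $[X]$ and $[Y]$ are linearly independent.

**Step 2: a new boundary point.** Put $\sigma=[V_0]\in\Sigma(N)$. Every nonzero submodule $L\subseteq N$ satisfies either $\sigma(L)<0$ or $L\in\mathcal W$. In the second case, write
$$[L]=a_L[X]+b_L[Y]$$
with nonnegative integers $a_L,b_L$. Here $a_L\ge1$, because $Y$ does not embed in $N$. The second case occurs, for example when $L\cong X$. Let $c\ge0$ be the largest of the finitely many ratios $b_L/a_L$.

Choose a lattice point $\eta$ with $\eta(Y)>0$ and $\eta(X)=-c\,\eta(Y)$. Put $\theta=m\sigma+\eta$, with the integer $m$ so large that $H^0V_0\in\mathcal T_\theta$ and $\theta(L)<0$ for all $L\subseteq N$ with $\sigma(L)<0$. For nonzero $L\subseteq N$ lying in $\mathcal W$,
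$$\theta(L)=\eta(Y)\,(b_L-c\,a_L)\le0,$$
and equality holds for at least one such $L$. Consequently $\theta\in\partial\Sigma(N)$. Moreover, every nonzero $L\subseteq N$ with $\theta(L)=0$ lies in $\mathcal W$ and has $b_L=c\,a_L$.

**Step 3: contradiction.** Suppose $c>0$. By Lemma 3.1, $\theta$ vanishes on some boundary brick $X'\subseteq N$. Then $a_{X'}\ge1$ and $b_{X'}=c\,a_{X'}>0$. So $\dim X'>\dim X$, contrary to the choice of $X$.

Suppose $c=0$. By (R), $\theta=[V']$ for a presilting complex $V'$, and $\operatorname{Hom}(V',N)=0$. Since $X$ embeds in $N$ and $\theta(X)=0$, we have $X\in\mathcal W_{V'}$. Also
$$\mathcal T_V=\mathcal T_{V_0}\subseteq\mathcal T_\theta=\mathcal T_{V'}.$$
By (Max), $\mathcal T_\theta=\mathcal T_V$. Hence $Y\in\overline{\mathcal F}_V=\overline{\mathcal F}_\theta$, contrary to $\theta(Y)=\eta(Y)>0$.

Both cases are impossible, so ${}^\perp N=\mathcal T_V$ is functorially finite. $\square$

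### Part (b)

The duality $Z\mapsto\operatorname{Hom}_\Lambda(Z,\Lambda)[1]$ on complexes of projectives preserves two-term presilting complexes. It induces an isomorphism $\theta\mapsto\theta^*$ between the lattices of $\Lambda$ and $\Lambda^{\mathrm{op}}$, and $\theta^*(DL)=-\theta(L)$ for all modules $L$. So $DM$ satisfies (R) over $\Lambda^{\mathrm{op}}$. By part (a) and duality, $M^\perp$ is functorially finite. By (K5), so is $\mathsf T(M)$.

The hypothesis on $M$ is inherited by $M\oplus M'$ for every module $M'$. Let $\mathcal W$ be a wide subcategory containing $M$. Let $\mathcal S$ be any finite set of simple objects of $\mathcal W$ that includes the composition factors of $M$ in $\mathcal W$. The torsion class generated by $\operatorname{Filt}\mathcal S$ is $\mathsf T(M\oplus\bigoplus_{B\in\mathcal S}B)$, so $\operatorname{Filt}\mathcal S$ is left finite. By (K2) and (K3), $|\mathcal S|\le n$.

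It follows that $\mathcal W$ has at most $n$ simple objects. Taking $\mathcal S$ to be all of them shows that $\mathcal W$ is left finite. It is semistable by (K2). $\square$

## 6. Non-rigid lattice points over an arbitrary field

For a module $M$, let $\Delta(M)\subseteq K_0(\operatorname{mod}\Lambda)_{\mathbb R}$ be the convex hull of the classes of its submodules. The class $[M]$ is its unique point of largest total dimension. So if $\Delta(M)$ and $\Delta(M')$ are positive multiples of each other, then $M$ and $M'$ have proportional classes and are semistable for exactly the same weights.

For a weight $\xi$, let $t_\xi M$ be the torsion submodule of $M$ for $(\mathcal T_\xi,\overline{\mathcal F}_\xi)$. Then
$$\max_{L\subseteq M}\xi(L)=\xi(t_\xi M),\tag{6.1}$$
because $\xi(L\cap t_\xi M)\le\xi(t_\xi M)$ and $\xi((L+t_\xi M)/t_\xi M)\le0$. In particular $\Delta(M^s)=s\Delta(M)$.

For algebraically closed $k$, the next proposition follows from [MP2, Theorem A]. We adapt the incidence count used there, and add a counting and descent argument for finite fields.

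**Proposition 6.1.** *Suppose that $\Lambda$ is not $E$-finite. Then there are a lattice point $\eta$ and infinitely many pairwise non-isomorphic $\eta$-stable modules $B_1,B_2,\dots$ whose polytopes $\Delta(B_i)$ are positive multiples of each other. If $k$ is infinite, they can be chosen with the same dimension vector.*

*Proof.* Let $\theta=[P^0]-[P^{-1}]$ be non-rigid. Put
$$H=\operatorname{Hom}(P^{-1},P^0),\qquad d=\max(\dim P^0,\dim\nu P^{-1}),\qquad \mu(M)=\theta(M)/\dim_kM.$$
Call $M\neq0$ *$\mu$-stable* if $\mu(L)<\mu(M)$ for all $0\ne L\subsetneq M$, and define $\mu$-semistability using $\le$. A $\mu$-stable module of slope $a/b$, with $b>0$, is stable for the lattice point $b\theta-a[\Lambda]$. Modules with proportional polytopes have the same slope. So it suffices to find infinitely many $\mu$-stable modules with proportional polytopes, and with equal polytopes if $k$ is infinite.

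A two-term complex $Z$ whose class is a positive integer multiple of $\theta$ is not presilting. By (2.1),
$$H^0Z\notin\mathcal T_\theta\qquad\text{or}\qquad H^{-1}\nu Z\notin\mathcal F_\theta.\tag{6.2}$$

**Case 1: $k$ is infinite.** Let $h\in H$. By (6.2), either $\operatorname{coker}h$ has a $\mu$-stable quotient $Q$ with $\theta(Q)\le0$, or $\ker\nu h$ has a $\mu$-stable submodule $Q$ with $\theta(Q)\ge0$. To find $Q$ in the first case, take a nonzero quotient of least slope and, among those, of least dimension. The second case is dual. In both cases $\dim Q\le d$.

Fix $Q\neq0$ with $\theta(Q)\le0$. Over $\bar k$, consider the pairs $(h,\varphi)$ with $\varphi:P^0\to Q$ surjective and $\varphi h=0$. For each surjective $\varphi$, the linear map $H\to\operatorname{Hom}(P^{-1},Q)$, $h\mapsto\varphi h$, is onto. So the variety of pairs, if nonempty, has dimension
$$\dim H+\theta(Q)\le\dim H.$$
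Every nonempty fibre of its projection to $H$ has positive dimension, since $\varphi$ can be rescaled. Hence the $h$ for which $\operatorname{coker}h$ maps onto $Q$ lie in a proper closed subset. Dually, if $\theta(Q)\ge0$, the same holds for the $h$ for which $Q$ embeds in $\ker\nu h$.

Since $k$ is infinite, finitely many proper closed subsets cannot cover the $k$-points of $H$. So there are infinitely many $\mu$-stable modules of dimension at most $d$. They have only finitely many polytopes, which finishes this case.

**Case 2: $k=\mathbb F_q$.** Let $K=\mathbb F_{q^r}$. For a $\Lambda_K$-module, we compute $\theta$, $\mu$ and $\Delta$ on its restriction to $\Lambda$. Call a nonzero $\Lambda_K$-module *$K$-stable* if all its proper nonzero $\Lambda_K$-submodules have smaller slope.

Each $h\in H_K$ defines a two-term complex over $\Lambda$ of class $r\theta$, so (6.2) applies. Torsion submodules are preserved by all endomorphisms, hence by $K$. As in Case 1, we obtain a $K$-stable module $Q$ with $\dim_KQ\le d$. It is either a $\Lambda_K$-quotient of $\operatorname{coker}h$ with $\theta(Q)\le0$, or a $\Lambda_K$-submodule of $\ker\nu h$ with $\theta(Q)\ge0$.

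For fixed $Q$ with $\theta(Q)\le0$, the number of pairs $(h,\varphi)$ with $\varphi:P^0_K\to Q$ a $\Lambda_K$-linear surjection and $\varphi h=0$ is at most
$$|H_K|\,q^{\theta(Q)}\le|H_K|.$$
Each $h$ that occurs does so with at least $q^r-1$ maps $\varphi$. The dual count applies to submodules. Thus each $Q$ accounts for at most $2|H_K|/(q^r-1)$ elements $h$. It follows that there are at least $(q^r-1)/2$ non-isomorphic $K$-stable modules $Q$ with $\dim_KQ\le d$.

Let $Q$ be one of them. By (6.1), $\Delta(Q)$ is the convex hull of the classes of its $\Lambda_K$-submodules. In particular, $Q$ is $\mu$-semistable over $\Lambda$. For a $\Lambda_K$-submodule $L$ and an indecomposable projective $\Lambda$-module $P$, the number $[P](L)/r$ is an integer between $0$ and $d$. Therefore $\Delta(Q)/r$ belongs to a finite set $\mathcal P$ of polytopes that does not depend on $r$.

Choose a $\mu$-stable $\Lambda$-submodule $B\subseteq Q$ of the same slope. The image of the induced map $B_K\to Q$ is a nonzero $\Lambda_K$-submodule of slope at least $\mu(Q)$, so it is $Q$. Over $\Lambda$, the module $Q$ is therefore a quotient of $B^r$ in the abelian category of semistable modules of this slope, where $B$ is simple. Hence $Q\cong B^s$ over $\Lambda$ for some $s$, and $\Delta(B)$ is proportional to a member of $\mathcal P$.

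A given $B$ arises from at most $r$ modules $Q$. Indeed, consider the abelian category of $\Lambda_K$-modules whose restrictions are semistable of slope $\mu(B)$. In it, $B_K$ has length at most $r$, and each such $Q$ is a simple quotient of $B_K$.

We obtain at least $(q^r-1)/(2r)$ non-isomorphic $\mu$-stable $\Lambda$-modules whose polytopes are proportional to members of $\mathcal P$. Let $r\to\infty$ and apply the pigeonhole principle. $\square$

## 7. Proofs of Theorem A and Corollary C

*Proof of Theorem A.* If (2) holds, the hypotheses of Theorem B hold for every module. This gives (3). Taking $M=0$ in Theorem B(b) gives (4).

Condition (4) implies (1), (5) and (6), by (K2), (K3) and (K5). The implications (6)$\Rightarrow$(7), (3)$\Rightarrow$(8) and (1)$\Rightarrow$(9) are immediate, and (8)$\Rightarrow$(9) follows from (K2).

For (5)$\Rightarrow$(7), let $\mathcal S$ be a semibrick and $\Lambda\to W$ a left $\operatorname{Filt}\mathcal S$-approximation. Every member of $\mathcal S$ is a quotient of a power of $W$. It is therefore one of the finitely many composition factors of $W$ in $\operatorname{Filt}\mathcal S$.

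For (3)$\Rightarrow$(10), suppose that $M\ne0$ and $\operatorname{Hom}(M,N)=0$. By (K1) and (K2), $\mathsf T(M)=\mathcal T_\theta$ for some $\theta$. Then $\theta(M)>0\ge\theta(N)$, so $[M]\ne[N]$.

Thus (2) implies each of (1)–(10), and each of these implies one of (7), (9), (10). Suppose now that (2) fails, and take $B_1,B_2,\dots$ from Proposition 6.1.

* They are distinct simple objects of $\mathcal W_\eta$, so they form an infinite semibrick. Hence (7) fails.
* Every semistable subcategory containing $B_1$ contains $B_2$, but $B_2\notin\operatorname{Filt}B_1$. Hence (9) fails.
* Suitable powers of $B_1$ and $B_2$ have the same dimension vector and are Hom-orthogonal. Hence (10) fails.

This proves that (1)–(10) are equivalent.

Assume (9), and let $B,B'$ be bricks with $\Delta(B)=\Delta(B')$. Write $\operatorname{Filt}B=\mathcal W_\theta$. Then $B'\in\mathcal W_\theta$ and $\dim B'=\dim B$, so $B'\cong B$. Only finitely many polytopes occur in each dimension, so (11) holds. Conversely, if $k$ is infinite, (11) implies (2) by Proposition 6.1. $\square$

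*Proof of Corollary C.* (a) The properties (D), (En) and (BT) are the negations of (2), (7) and (11). For infinite $k$, Proposition 6.1 gives (D)$\Rightarrow$(sBT). Also (sBT)$\Rightarrow$(BT), because stable modules are bricks.

(b) By [MP2, Theorem B], an algebra over an algebraically closed field is multiplicity-free if and only if it is $E$-finite. Now apply (2)$\Leftrightarrow$(11).

(c) If $\operatorname{Filt}B=\mathcal W_\theta$ for a brick $B$, then $B$ is $\theta$-stable. So the hypothesis contradicts (6) or (9). Hence $\Lambda$ is not $E$-finite, and Proposition 6.1 applies. $\square$

## 8. Algebras with two simple modules

For presilting $U$, let $C(U)$ be the closed cone spanned by the classes of its indecomposable summands.

**Proposition 8.1.** *If $\Lambda$ is $E$-finite, the real cone spanned by any two lattice points is covered by finitely many cones $C(U)$. If $n=2$, the conditions of Theorem A are equivalent to $\tau$-tilting finiteness.*

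*Proof.* Put $e(Z,Z')=\dim\operatorname{Hom}(Z,Z'[1])$. Write the two lattice points as $[U]$ and $[V]$ with $U,V$ presilting. We use induction on $e(U,V)+e(V,U)$. If this is zero, then $U\oplus V$ is presilting and $C(U\oplus V)$ suffices.

Otherwise, by symmetry, there is a triangle $U\to Z\to V\xrightarrow{\alpha}U[1]$ with $\alpha\ne0$. The complex $Z$ is two-term. The long exact sequences give
$$e(Z,U)<e(V,U),\quad e(U,Z)\le e(U,V),\quad e(V,Z)<e(V,U),\quad e(Z,V)\le e(U,V).$$
The strict inequalities hold because $\operatorname{Hom}(Z,U[1])$ and $\operatorname{Hom}(V,Z[1])$ are quotients of $\operatorname{Hom}(V,U[1])$ in which $\alpha$ becomes zero.

Choose a presilting $W$ with $[W]=[Z]=[U]+[V]$. By Lemma 2.2, the four inequalities hold with $W$ in place of $Z$. The induction hypothesis therefore applies to the pairs $(U,W)$ and $(W,V)$. Their two cones cover the original cone.

If $n=2$, apply this to the four coordinate quadrants. Then finitely many cones $C(U)$ cover the plane. By (K2), $\mathcal T_\theta$ takes finitely many values on each. Every functorially finite torsion class is some $\mathcal T_\theta$, so $\Lambda$ is $\tau$-tilting finite by (K1). Conversely, a $\tau$-tilting finite algebra satisfies condition (3) by [DIJ]. $\square$

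## References

[AIR] T. Adachi, O. Iyama, I. Reiten, *$\tau$-tilting theory*, Compos. Math. 150 (2014), 415–452.

[AiI] T. Aihara, O. Iyama, *Silting mutation in triangulated categories*, J. Lond. Math. Soc. 85 (2012), 633–668.

[As1] S. Asai, *The wall-chamber structures of the real Grothendieck groups*, Adv. Math. 381 (2021), 107615.

[As2] S. Asai, *Bicompact torsion classes and conjectures on brick infinite algebras*, arXiv:2604.04505.

[AsI] S. Asai, O. Iyama, *Semistable torsion classes and canonical decompositions in Grothendieck groups*, Proc. Lond. Math. Soc. 129 (2024), e12639.

[BKT] P. Baumann, J. Kamnitzer, P. Tingley, *Affine Mirković–Vilonen polytopes*, Publ. Math. IHÉS 120 (2014), 113–205.

[BST] T. Brüstle, D. Smith, H. Treffinger, *Wall and chamber structure for finite-dimensional algebras*, Adv. Math. 354 (2019), 106746.

[CKW] C. Chindris, R. Kinser, J. Weyman, *Module varieties and representation type of finite-dimensional algebras*, Int. Math. Res. Not. 2015, 631–650.

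[De] L. Demonet, *Combinatorics of mutations in representation theory*, habilitation thesis, 2017.

[DIJ] L. Demonet, O. Iyama, G. Jasso, *$\tau$-tilting finite algebras, bricks, and $g$-vectors*, Int. Math. Res. Not. 2019, 852–892.

[DIRRT] L. Demonet, O. Iyama, N. Reading, I. Reiten, H. Thomas, *Lattice theory of torsion classes: beyond $\tau$-tilting theory*, Trans. Amer. Math. Soc. Ser. B 10 (2023), 542–612.

[DF] H. Derksen, J. Fei, *General presentations of algebras*, Adv. Math. 278 (2015), 210–237.

[E] H. Enomoto, *Monobrick, a uniform approach to torsion-free classes and wide subcategories*, Adv. Math. 393 (2021), 108113.

[F] J. Fei, *Tropical $F$-polynomials and general presentations*, J. Lond. Math. Soc. 107 (2023); arXiv:1911.10513.

[IJY] O. Iyama, P. Jørgensen, D. Yang, *Intermediate co-$t$-structures, two-term silting objects, $\tau$-tilting modules, and torsion classes*, Algebra Number Theory 8 (2014), 2413–2431.

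[J] G. Jasso, *Reduction of $\tau$-tilting modules and torsion pairs*, Int. Math. Res. Not. 2015, 7190–7237.

[MS] F. Marks, J. Šťovíček, *Torsion classes, wide subcategories and localisations*, Bull. Lond. Math. Soc. 49 (2017), 405–416.

[MP1] K. Mousavand, C. Paquette, *On the bricks (Schur representations) of finite dimensional algebras*, arXiv:2508.11789.

[MP2] K. Mousavand, C. Paquette, *A proof of the second brick-Brauer–Thrall conjecture for $E$-infinite algebras*, arXiv:2609.31417.

[P] C. Pfeifer, *Remarks on $\tau$-tilted versions of the second Brauer–Thrall conjecture*, arXiv preprint, 2023.

[R] C. M. Ringel, *Representations of $K$-species and bimodules*, J. Algebra 41 (1976), 269–302.

[S] S. O. Smalø, *Torsion theories and tilting modules*, Bull. Lond. Math. Soc. 16 (1984), 518–522.

[Y] T. Yurikusa, *Wide subcategories are semistable*, Doc. Math. 23 (2018), 35–47; arXiv:1705.07636.
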